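\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Or}{\mathrm{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\title[Closed hypersurfaces in small hyperbolic 4-manifolds]{Closed totally geodesic hypersurfaces in hyperbolic 4-manifolds of Euler characteristic one and two}
\author{Claude}
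\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Chu and Reid on closed embedded totally geodesic hypersurfaces in cusped arithmetic hyperbolic manifolds of minimal volume. In dimension four we also exclude two-sided hypersurfaces at twice the minimal volume, and we show by an example that this last statement fails without arithmeticity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $W$ be a cusped hyperbolic $4$-manifold of finite volume. Its volume is $\frac{4\pi^2}{3}\chi(W)$, and by \cite{RT} the minimal value $\chi(W)=1$ is attained by orientable arithmetic manifolds. This paper is about how small $W$ can be when it contains a closed embedded totally geodesic $3$-manifold. Our starting point is the following conjecture of Chu and Reid \cite[Conjecture 1.1]{CR1}.

\begin{conj}\label{conj}
Suppose that an orientable cusped arithmetic hyperbolic $n$-manifold of minimal volume contains a closed embedded orientable totally geodesic hypersurface. Then $n=2$ and the manifold is a once-punctured torus.
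\end{conj}

In \cite{CR1} the conjecture is reduced to $n=4$, and is verified for the $22$ orientable manifolds in the census of Ratcliffe and Tschantz \cite{RT}. That paper and its sequel \cite{CR2} also exclude closed embedded totally geodesic hypersurfaces from five link complements of $2$-tori in $S^4$, which have Euler characteristic $2$. All of these manifolds are commensurable, and the proofs use their reflection symmetries. The other orientable side-pairings of the ideal $24$-cell (there are $675$ in all), the example of Riolo and Slavich \cite{RS}, and any further commensurability classes were left open. Our main result covers all of them.

\begin{theorem}\label{main}
Let $W$ be a cusped arithmetic hyperbolic $4$-manifold, orientable or not, containing a closed embedded totally geodesic $3$-manifold $M$. Then $\chi(W)\geq 2$. If $M$ is two-sided, then $\chi(W)\geq 3$.
\end{theorem}

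With the reduction in \cite[\S1 and Theorem 2.1]{CR1}, the first statement gives:

\begin{corollary}
Conjecture \ref{conj} is true.
\end{corollary}

A link complement of tori and Klein bottles in $S^4$ has Euler characteristic $2$, and a closed hypersurface in $S^4$ is two-sided. So the second statement extends the results of \cite{CR1,CR2} on link complements as follows.

\begin{corollary}
No arithmetic hyperbolic link complement of tori and Klein bottles in $S^4$ contains a closed embedded totally geodesic $3$-manifold.
\end{corollary}

Chu and Reid also ask \cite[Question 7.5]{CR1} whether some orientable cusped hyperbolic $4$-manifold with $\chi=1$ or $2$ contains a closed embedded orientable totally geodesic $3$-manifold. By Theorem \ref{main} no arithmetic one does. Nevertheless the answer is yes.

\begin{theorem}\label{example}
There is an orientable cusped hyperbolic $4$-manifold with Euler characteristic $2$ that contains a closed embedded orientable totally geodesic $3$-manifold, of volume $4.116\ldots$. This $4$-manifold is not arithmetic.
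\end{theorem}

To our knowledge, the smallest non-arithmetic hyperbolic $4$-manifolds known previously are those of \cite{RS}, with $\chi=3$ in the non-orientable case and $\chi=5$ in the orientable case (see also \cite{Ri}). We do not decide whether a non-arithmetic example with $\chi=1$ exists, nor whether the bounds in Theorem \ref{main} are attained by arithmetic manifolds.

The proof of Theorem \ref{main} rests on the fact that a closed hypersurface must go deep into a cusp, once on each of its two sides. If it is embedded, it then produces a packing of large balls in the flat cusp cross-sections. This develops an idea from \cite{CR2}, where a parabolic element bounds the radius of the circle of an embedded surface in a cover of the Picard orbifold (see also \cite{JR}). Comparing the packing with Siegel's volume formula leaves seven cases. Six are settled by short computations in \S\ref{proofmain}, and the seventh by a study of $24$-cell manifolds in \S\ref{cell}. No computer calculation is needed.

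\section{Cusped arithmetic hyperbolic 4-manifolds}\label{lattices}

For a quadratic form $Q$ put $B(x,y)=Q(x+y)-Q(x)-Q(y)$. A lattice is \emph{integral} if $Q$ takes integer values on it. Determinants, duals and unimodularity refer to $B$. We write $\langle\alpha\rangle$ for the form $\alpha z^2$, and $X(p)$ for $X$ with its form multiplied by $p$. Over $\Z_p$ there are two unimodular integral binary lattices: the hyperbolic plane $U$, and the norm form $A$ of the unramified quadratic extension.

Let $W=\H^4/\Gamma$ be cusped and arithmetic. Then $\Gamma$ is commensurable with the group of a lattice in a rational quadratic space $(V,Q)$ of signature $(4,1)$. As $\dim V$ is odd, the group $\mathrm{SO}(V)=\Or(V)/\pm1$ is adjoint, so $\Gamma$ consists of rational matrices \cite{Bo}. Hence $\Gamma$ preserves a lattice in $V$.

\subsection{A normal form}
The next lemma uses Watson's transformation \cite{Wa}.

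\begin{lemma}\label{normal}
After multiplying $Q$ by a positive rational number, $\Gamma$ preserves an integral lattice $L$ such that $L_p\cong U\perp K_p$ for every prime $p$, where $K_p$ is of one of the following types:
\[
\text{type }1:\ E\perp\langle\varepsilon\rangle,\qquad
\text{type }p^{\pm}:\ E\perp\langle p\varepsilon\rangle,\qquad
\text{type }(p^2)^{\pm}:\ E(p)\perp\langle\varepsilon\rangle .
\]
Here $\varepsilon\in\Z_p^*$ and $E\in\{U,A\}$. The sign is $+$ for $U$ and $-$ for $A$.
\end{lemma}

\begin{proof}
Choose the multiple of $Q$ and the invariant integral lattice $L$ so that $|\det L|$ is minimal. Fix $p$ and put
\[
L'=\{x\in L: Q(x)\in p\Z,\ B(x,L)\subset p\Z\},\qquad [L:L']=p^r .
\]
Then $(L',Q/p)$ is invariant and integral, with determinant $p^{2r-5}\det L$. So $r\geq3$. Repeating the construction on $(L',Q/p)$ gives an exponent $r'$ with $r+r'\geq5$.

The quadratic space $L/L'$ over $\F_p$ has no non-zero singular vector in its radical, so that radical has dimension at most $1$. If $r\geq4$, then $L_p$ splits off a unimodular lattice of rank $4$, and $L_p=U\perp E\perp\langle\alpha\rangle$. For $r=5$, $\alpha$ is a unit. For $r=4$, $p$ divides $\alpha$, and $r'\geq1$ shows that $\alpha/p$ is a unit.

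If $r=3$, then $L/L'$ is isotropic and $L_p=U\perp K_p$. Since $r'\geq2$, the lattice $L_p'\cap K_p$ contains a binary sublattice $E(p)$ with $E$ unimodular. This splits off from $K_p$, because $B(L',L)\subset p\Z$. Its complement is $\langle\varepsilon\rangle$ with $\varepsilon$ a unit, because $r=3$.
\end{proof}

Fix such an $L$, and let $\Lambda=\Or^+(L)\supset\Gamma$ be the group of isometries of $L$ preserving the forward light cone. Write $\det L=-2d$. The \emph{symbol} of $L$ is the list of its types other than $1$. For instance, the symbol $2^-9^+$ has $d=18$. The symbol determines $d$ and every $K_p$. Call $p$ \emph{negative} if its type has the sign $-$, that is, if $K_p$ is anisotropic. By Hilbert reciprocity the number of negative primes is odd.

\subsection{Cusps}
Let $\cU$ be the set of forward isotropic vectors $u\in L$ with $B(u,L)=\Z$.

\begin{lemma}\label{deep}
If $v$ is a primitive vector of $L^*$ with $Q(v)>0$, then there are $u_+,u_-\in\cU$ with $B(u_\pm,v)=\pm1$.
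\end{lemma}

\begin{proof}
We first find, for each $p$, an isotropic $u_p\in L_p$ with $B(u_p,L_p)=\Z_p$ and $B(u_p,v)$ a unit. Let $e,f$ be isotropic generators of $U$ with $B(e,f)=1$, and write $v=\alpha e+\beta f+x$ with $x\in K_p^*$. If $\alpha$ or $\beta$ is a unit, take $u_p=f$ or $e$. Otherwise $x$ is primitive in $K_p^*$, so $B(x,y)=1$ for some $y\in K_p$, and we take $u_p=e-Q(y)f+y$. Rescale $u_p$ so that $B(u_p,v)$ is the required value $\pm1$.

Choose a rational forward isotropic vector $u_0$ with this value of $B(u_0,v)$. For almost all $p$ we may take $u_p=u_0$. For the other $p$, Witt's theorem gives $g_p\in\Or(v^\perp\otimes\Q_p)$ with $g_pu_0=u_p$. The stabilizer of $u_0$ is the orthogonal group of a ternary space, so it realizes every determinant and spinor norm \cite[91:6]{OM}. We may therefore take $g_p$ in the spinor kernel.

As $v^\perp$ is indefinite, strong approximation \cite[104:4]{OM} gives a rational element $g$ of the spinor kernel which is close to these $g_p$ and preserves all the other $L_p$. It preserves the forward cone, and $gu_0$ is the required vector.
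\end{proof}

Given $u\in\cU$, there is an isotropic $u'\in L$ with $B(u,u')=-1$. Then
\[
L=(\Z u+\Z u')\perp K,\qquad Q(\alpha u+\beta u'+x)=Q(x)-\alpha\beta ,
\]
where $K\cong u^\perp/\Z u$ is positive definite with localizations $K_p$. The lattice $U\perp K$ is alone in its genus \cite[Corollary 1.13.4]{Ni}. It follows that the $\Lambda$-orbits in $\cU$ correspond bijectively to the classes in the genus of $K$.

Put $u$ at infinity in the upper half-space model, so that $y\in K\otimes\R$ is the boundary point $Q(y)u+u'+y$. We take $Q$ as squared Euclidean length. Then $K$ has covolume $\sqrt d/2$, and the stabilizer $\Lambda_u$ is the affine group $K\rtimes\Or(K)$. For $w=\alpha u+u'+x$ with $Q(w)>0$, the hyperplane $w^\perp$ is the hemisphere with centre $x$ and radius $\sqrt{Q(w)}$.

\subsection{Covolume}
Let $\mass=\sum 1/|\Or(K)|$, summed over the genus of $K$. Eichler's mass formula, read in terms of ternary forms (see \cite[Chapters 22 and 25]{Vo}), states that
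\begin{equation}\label{mass}
\mass=\frac1{24}\prod_{p\mid d}\frac{p\pm1}{2},
\end{equation}
with the signs of the symbol. Here the types $(p^2)^\pm$ reduce to $p^\pm$ by the transformation in Lemma \ref{normal}, which does not change the orthogonal groups. Define $c_p$ and $\lambda_p$ by
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
\text{type}&p^-&p^+&(p^2)^\pm\\ \hline
1/c_p&p+1&(p^2+1)/(p+1)&p^2+1\\
\lambda_p&(p^2-1)/2&(p^2+1)/2&(p\pm1)(p^2+1)/2
\end{array}
\]
and put $c=120\prod_{p\mid d}c_p$. The following is a special case of classical volume formulas (compare \cite{Be}). We derive it in the form that we need.

\begin{prop}\label{covol}
$\displaystyle\chi(\Lambda)=\frac{\mass}{c}=\frac1{2880}\prod_{p\mid d}\lambda_p$.
\end{prop}

\begin{proof}
By Siegel's formula \cite{Si}, the total covolume of the orthogonal groups in the genus of a lattice $X$ of rank $k$ is $C|\det X|^{(k+1)/2}\prod_p\alpha_p(X)^{-1}$. Here $C$ depends only on the signature, and
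\[
\alpha_p(X)=\tfrac12\lim_{j\to\infty} p^{-jk(k-1)/2}|\Or(X/p^jX)| .
\]
Let $z_p$ be the number of singular vectors of $L/pL$ outside the radical. By Hensel's lemma, $L/p^jL$ contains $z_pp^{4(j-1)}\cdot p^{3j}$ hyperbolic pairs, and each has complement $K/p^jK$. Thus $\alpha_p(L)/\alpha_p(K)=z_p/p^4$. For the types $1$, $p^-$, $p^+$ and $(p^2)^\pm$, the value of $z_p$ is respectively
\[
p^4-1,\qquad p(p^2+1)(p-1),\qquad p(p^2-1)(p+1),\qquad p^2(p^2-1).
\]
Hence $\chi(\Lambda)/\mass$ is an absolute constant times
\[
d\prod_{p\mid d}\frac{p^4-1}{z_p}=\prod_{p\mid d}\frac1{c_p}.
\]
The symbol $2^-$ belongs to the even sublattice of $\Z^{4,1}$. For it, $\mass=1/48$ and $\Lambda=\Or^+(4,1;\Z)$, so $\chi(\Lambda)=1/1920$ by \cite{RT}. The constant is therefore $1/120$.
\end{proof}

\begin{corollary}\label{index}
Suppose that $\chi(W)=2$, and put $\nu=[\Lambda:\Gamma]$. Then $\nu=2c/\mass=5760/\prod\lambda_p$, the order of every finite subgroup of $\Lambda$ divides $\nu$, and $c$ is a positive integer.
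\end{corollary}

\begin{proof}
Finite subgroups act freely on $\Lambda/\Gamma$, since $\Gamma$ is torsion-free. For each $K$ in the genus, $\Or(K)$ and the interchange of $u$ and $u'$ generate a subgroup of order $2|\Or(K)|$. So $c=\sum\nu/(2|\Or(K)|)$ is a sum of integers.
\end{proof}

\subsection{The discriminant of a closed hypersurface}
Let $M$ be a closed totally geodesic hypersurface in $W$, and let $H=v^\perp$ be a lift of it. The stabilizer $\Gamma_H$ is cocompact on $H$. So $H$ is rational, and the rational space $v^\perp$ is anisotropic. Take $v$ primitive in $L^*$, and put
\[
\Delta=4d\,Q(v).
\]

\begin{lemma}\label{disc}
\begin{enumerate}[(a)]
\item $\Delta$ is a positive integer, and $\Delta\equiv0$ or $3\pmod4$.
\item If $p$ has type $p^+$, then $-\Delta$ is a square modulo $p$. If $p$ has type $(p^2)^\pm$, then $p\mid\Delta$.
\item For some negative prime $p$, $-\Delta$ is a square in $\Q_p$ and $p^2\mid\Delta$.
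\end{enumerate}
\end{lemma}

\begin{proof}
Write $K_p=E'\perp\langle\alpha\rangle$ with $E'=E$ or $E(p)$. Then $Q(v)\equiv Q(y)+k^2/4\alpha \pmod{\Z_p}$ for some $y\in E'^*$ and $k\in\Z_p$, and $d=\alpha\det E'$ up to the square of a unit.

If $E'=E$, we get $-\Delta\equiv\delta k^2\pmod{4d\Z_p}$, after multiplying $k$ by a unit. Here $\delta=1$ for $E=U$. For $E=A$, $\delta$ is a non-square unit, equal to $-3$ when $p=2$. If $E'=E(p)$, then $Q(y)\in p^{-1}\Z_p$, and we get $\Delta\in p^2\Z_p+4p\Z_p$. This proves (a) and (b).

By the Hasse principle, $v^\perp$ is anisotropic over some $\Q_p$. This $p$ is negative, since otherwise $V\otimes\Q_p$ would have Witt index $2$. An anisotropic quaternary form over $\Q_p$ has square determinant, so $-\Delta$ is a square in $\Q_p$. For type $p^-$ the congruence above then forces $p\mid k$. So $p\mid\Delta$ for both negative types, and hence $p^2\mid\Delta$.
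\end{proof}

\section{Volume from ball packings in the cusps}\label{packing}

In this section $\chi(W)=2$, and $M$ is embedded and two-sided. Thus distinct $\Gamma$-translates of $H$ are disjoint, and $\Gamma_H$ is the stabilizer $\Gamma_v$ of the vector $v$.

\begin{prop}\label{kepler}
$2\Delta^3\leq c^2d^4$.
\end{prop}

\begin{proof}
Each $\Gamma$-orbit in $\cU$ gives a flat manifold $(K\otimes\R)/\Gamma_u$. Those lying over one $\Lambda$-orbit have total volume $\nu\sqrt d/(2|\Or(K)|)$. So all of them together have volume $\nu\mass\sqrt d/2=c\sqrt d$.

For $u\in\cU$, the translates $\gamma H$ with $|B(u,\gamma v)|=1$ are hemispheres of the same radius $R=\sqrt{Q(v)}$. They are disjoint, so the open balls beneath them are disjoint. The torsion-free group $\Gamma_u$ permutes these balls freely.

By Lemma \ref{deep}, the pairs $(u_+,H)$ and $(u_-,H)$ give two such balls. They are inequivalent under $\Gamma$, because an element of $\Gamma_H$ fixes $v$ and so cannot take $u_+$ to $u_-$. Hence the flat manifolds contain two disjoint embedded balls of radius $R$.

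A packing of $\R^3$ by congruent balls has density at most $\pi/\sqrt{18}$ \cite{Ha}, so each ball accounts for a volume of at least $4\sqrt2R^3$. Therefore $c\sqrt d\geq8\sqrt2\,(\Delta/4d)^{3/2}$, which is the stated inequality.
\end{proof}

In the borderline cases we use a discrete version of this argument.

\begin{lemma}\label{clique}
Suppose that $-v\in\Lambda v$, that $F$ is a finite subgroup of $\Lambda_v$, and that $H_1,\dots,H_k$ are distinct $\Lambda$-translates of $H$, any two of which meet. Then $2k|F|\leq\nu$.
\end{lemma}

\begin{proof}
The set $X_i=\{g\in\Lambda:gH_i=H\}$ meets exactly $[\Lambda_H:\Gamma_H]=2[\Lambda_v:\Gamma_v]\geq2|F|$ cosets $\Gamma g$. Suppose that $g\in X_i$ and $\gamma g\in X_j$, with $\gamma\in\Gamma$ and $i\neq j$. Then $\gamma H=\gamma gH_i$ crosses $\gamma gH_j=H$, which is impossible. So the $k$ sets of cosets are disjoint.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

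Suppose first that $\chi(W)=1$. As in \cite[Lemma 5.1]{CR1}, $M$ does not separate, since each side would have positive integral Euler characteristic. So intersection with $M$ modulo $2$ defines a connected double cover of $W$. This cover is arithmetic, has $\chi=2$, and the preimage of $M$ in it is two-sided. It is therefore enough to reach a contradiction when $\chi(W)=2$ and $M$ is two-sided, and we assume this from now on.

\subsection{A finite list}
The odd part of $5760$ is $45$. For odd $p$, the integer $(p^2+1)/2$ is prime to $6$. So Corollary \ref{index} gives:
\begin{equation}\label{five}
\begin{gathered}
\text{at most one prime $q\mid d$ has a type other than $q^-$;}\\
\text{such a $q$ is $2$ or $3$, and $5$ divides the numerator of $\lambda_q$.}
\end{gathered}
\end{equation}

Suppose that there are at least three negative primes. Every $c_p$ is less than $1$, and $1/c_p\geq p+1$ for negative $p$. Since $c\geq1$, the symbol must be $2^-3^-5^-$, $2^-3^-7^-$ or $4^-3^-5^-$. These have $c=5/3$, $5/4$ and $1$, so only the last can occur.

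Now suppose that there is a single negative prime $p$. By Lemma \ref{disc}(a),(c), the smallest possible values of $\Delta$ are
\begin{equation}\label{small}
\begin{array}{llll}
p=2: & 28,\ 60,\ 92,\ 112;\qquad & p=3: & 72,\ 99;\\
p=5: & 100,\ 275; & p=7: & 147,\ 588.
\end{array}
\end{equation}
For every $p$ we have $\Delta\geq3p^2$, so Proposition \ref{kepler} requires $cd^2\geq3\sqrt6\,p^3$. For $p\geq13$ this fails, because (\ref{five}) gives $cd^2<120\cdot\frac{81}{10}\,p$. For $p=11$ we have $\lambda_{11}=60$, so the symbol is $11^-$, and $cd^2=1210$ is again too small. The symbol $7^-9^+$ has $c=3/2$ and cannot occur.

The remaining symbols allowed by (\ref{five}) are listed in \S\ref{tablesec}, with the bound on $\Delta$ given by Proposition \ref{kepler}. Comparing with (\ref{small}) and Lemma \ref{disc}(b), we are left with the symbol $4^-3^-5^-$ and six pairs of a symbol and a discriminant:
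\[
(5^-4^+,100),\quad(9^-,72),\quad(3^-4^+,72),\quad(7^-3^+,147),\quad(2^-9^+,60),\quad(4^-,28).
\]
In each case we give a ternary form with the required symbol, on a basis $e_1,e_2,e_3$ of $K$. Recall that the reflection in $r\in L$, where $Q(r)>0$, lies in $\Lambda$ whenever $B(r,L)\subset Q(r)\Z$.

\subsection{Two cases excluded by torsion}
For $4^-3^-5^-$ we have $\nu=48$. Take $K:\ 2(x^2-xy+y^2)+5z^2$. The reflections in $e_1$, $u+u'+e_1+e_2$, $u-u'$ and $e_3$ lie in $\Lambda$. They generate a group of type $B_2\times A_1\times A_1$, of order $32$. This contradicts Corollary \ref{index}.

For $5^-4^+$ we have $\nu=64$. Take $K:\ x^2+2y^2+2yz+3z^2$. The reflections in $e_1+u$ and $u'-u$ generate a group of order $6$, again a contradiction.

\subsection{Four cases excluded by crossing hemispheres}
In each of the next four cases, the given $K$ has $|\Or(K)|=1/\mass$. So it is alone in its genus, and $\Lambda$ is transitive on $\cU$. By Lemma \ref{deep}, each of $\pm v$ is then $\Lambda$-equivalent to a vector
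\[
v_\xi=\alpha u+u'+\xi,\qquad \xi\in K^*,\quad \alpha=Q(\xi)-Q(v)\in\Z .
\]
In each case the admissible classes $\xi+K$ form one $\Or(K)$-orbit. Hence all the $v_\xi$ lie in $\Lambda v$, and so does $-v$. The hemispheres of $v_\xi$ and $v_\eta$ cross when $0<Q(\xi-\eta)<4Q(v)$.

If there is only one admissible class, then the stabilizer of $v_\xi$ in $\Lambda_u$ has order $|\Or(K)|$. Lemma \ref{clique} then says that a subset of $K$ whose differences all satisfy $Q<4Q(v)$ has at most $c$ points.

\smallskip\noindent\emph{The case $(9^-,72)$.} Here $K:\ x^2-xy+y^2+3z^2$, $Q(v)=2$ and $c=12$. The only admissible class is $0$. Take the seven points with $x^2-xy+y^2\leq1$ in each of the layers $z=0,1$. These $14$ points have differences with $Q\leq7<8$.

\smallskip\noindent\emph{The case $(3^-4^+,72)$.} Here $K:\ x^2+y^2+3z^2$, $Q(v)=3/2$ and $c=6$. The only admissible class is $(\frac12,\frac12,0)$. The $8$ points of $\{0,1\}^3$ have differences with $Q\leq5<6$.

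\smallskip\noindent\emph{The case $(7^-3^+,147)$.} Here $K:\ x^2+2y^2+3z^2+xz+yz$, $Q(v)=7/4$ and $c=6$. The only vectors with $Q=1$ or $2$ are $\pm e_1$ and $\pm e_2$, and the reflection in $e_2$ is not integral, so $|\Or(K)|=4$. The only admissible class is the element of order $2$ in $K^*/K\cong\Z/42$. The $8$ points of
\[
\big(\{0,1,2\}\times\{0,1\}\times\{0\}\big)\cup\{(0,0,1),(1,0,1)\}
\]
have differences with $Q\leq6<7$.

\smallskip\noindent\emph{The case $(2^-9^+,60)$.} Here $K:\ x^2-xy+y^2+6z^2$, $Q(v)=5/6$ and $\nu=192$. The admissible classes are those of $\pm\xi$, where $\xi=(\frac23,\frac13,\frac12)$. The vector $v_\xi=u+u'+\xi$ is fixed by the reflections in $e_2$, $e_1+u$ and $u'-u$, which generate a group of type $A_3$, of order $24$. The six images of $\xi$ under the dihedral group of $x^2-xy+y^2$ have differences with $Q\leq4/3<10/3$. Lemma \ref{clique} gives $288\leq192$.

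\smallskip
Each of these four cases is thus contradictory. Only $(4^-,28)$ remains, and the next section excludes it.

\section{Manifolds made of two 24-cells}\label{cell}

\subsection{The tessellation}
Let $D_4\subset\Z^4$ be the lattice of vectors with even coordinate sum. Let $\cV$ be the set of $24$ vectors $r\in D_4$ with $r\cdot r=2$, and $\cF$ the set of $24$ unit vectors of $D_4^*$. Take
\[
L=\Z\oplus D_4,\qquad B\big((x_0;x),(y_0;y)\big)=-2x_0y_0+x\cdot y .
\]
The vectors $(1;r)$, $r\in\cV$, are the vertices of a right-angled ideal $24$-cell $P$. Its facets have normals $f_m=(\frac12;m)$, $m\in\cF$. The facet $m$ contains the vertex $r$ when $m\cdot r=1$. The reflection $\sigma_m(w)=w-4B(w,f_m)f_m$ preserves $L$, and $\sigma_m$ commutes with $\sigma_{m'}$ when $m\cdot m'=\frac12$.

Two adjacent vertices span a copy of $U$. Its complement is spanned by the three orthogonal vectors $2f_m$ of the facets containing both vertices, and has the form $x^2+y^2+z^2$. So $L$ is the lattice with symbol $4^-$.

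Let $\Pi$ be the group generated by the $\sigma_m$. Since $\chi(\Pi)=1$ and $|\Aut(D_4)|=1152$, Proposition \ref{covol} shows that $\Lambda=\Pi\rtimes\Aut(D_4)$. Therefore $\Gamma$ acts freely, with two orbits, on the \emph{cells} $gP$, $g\in\Pi$. We label the facets of $gP$ by $\cF$, so that its neighbour across $m$ is $g\sigma_mP$. In $W$ no facet is glued to itself, since its centre would then be a fixed point.

\subsection{Marks}
We have $B(v,v)=7/2$. Suppose that $w\in\Lambda v$ and that $w^\perp$ meets $P$. Up to sign, $w=(j/2;x)$ with $j\geq0$, $x\in D_4^*$ and $x\cdot x=(7+j^2)/2$. In particular $j$ is odd. The integers $B(w,(1;r))=x\cdot r-j$ are non-zero, because $w^\perp$ is anisotropic. So one of them is positive, which gives $(j+1)^2\leq7+j^2$. Thus $j=1$ or $3$, and $\pm w$ is one of
\[
T(n)=(\tfrac12;2n),\quad n\in\cF,\qquad\qquad C(r)=(\tfrac32;2r),\quad r\in\cV .
\]
The hyperplane of $T(n)$ separates the six vertices of the facet $n$ from the others, and that of $C(r)$ cuts off the vertex $r$. The facets $m$ met by these hyperplanes are exactly those occurring in the formulas
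\begin{equation}\label{rules}
\begin{aligned}
\sigma_mT(n)&=-T(m-n)&&\text{if } m\cdot n=\tfrac12 &&\text{(eight facets)},\\
\sigma_mT(n)&=C(m+n)&&\text{if } m\cdot n=0&&\text{(six facets)},\\
\sigma_mC(r)&=T(r-m)&&\text{if } m\cdot r=1&&\text{(six facets)}.
\end{aligned}
\end{equation}

A \emph{mark} of the cell $gP$ is a vector $w=\pm T(n)$ or $\pm C(r)$ with $gw\in\Gamma v$. Since $M$ is two-sided, $w$ and $-w$ are not both marks. Formulas (\ref{rules}) carry a mark of $gP$ to a mark of $g\sigma_mP$. If $\gamma\in\Gamma$ and $\gamma g=g'h$, with $g'\in\Pi$ and $h\in\Aut(D_4)$, then $h$ carries the marks of $gP$ to those of $g'P$.

Two marks of one cell have disjoint hyperplanes, so their inner product has absolute value at least $7/2$. Now
\[
B(T(n),T(n'))=4n\cdot n'-\tfrac12,\qquad B(T(n),C(r))=4n\cdot r-\tfrac32 .
\]
Hence $T(n)$ and $T(n')$ can occur together only if $n'=-n$, and $T(n)$ and $C(r)$ only if $n\cdot r=-1$. So a cell has at most two $T$-marks, and if it has two then it has no $C$-mark.

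\begin{lemma}\label{colour}
Every cell has exactly one $T$-mark and one $C$-mark. The sign of the $T$-mark, which we call the \emph{colour} of the cell, distinguishes the two $\Gamma$-orbits. Crossing a facet that is met by a mark changes the colour.
\end{lemma}

\begin{proof}
Count the marks in the two cells of $W$. By (\ref{rules}), the numbers of marks of the four forms $+T$, $-T$, $+C$, $-C$ are equal. They are not zero, and they cannot be $2$ or more, since then both cells would have two $T$-marks and there would be no $C$-mark. So there is one mark of each form.

Suppose that one cell has both $T$-marks, at $n$ and $-n$. Its neighbour across each of the six facets $m\perp n$ has $C$-marks at $m+n$ and $m-n$. So these six facets are all glued to the facet $(r+r')/2$ of the other cell, where $r,r'$ are the $C$-marks of that cell. This is impossible, so each cell has one $T$-mark. If the cell with $T$-mark at $n$ had both $C$-marks, then its neighbour across $-n$ would have two $T$-marks. So each cell also has one $C$-mark.

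In a cell with marks at $n$ and $r$, exactly one facet is met by both marks, namely $n+r$. This facet is not glued to itself, so it is glued to the corresponding facet of the other cell. By (\ref{rules}), the $C$-mark of each cell then has the sign of the $T$-mark of the other. So the two marks of a cell have opposite signs, and the last statement follows from (\ref{rules}).
\end{proof}

From now on we omit the signs of marks. In a cell with marks $T(n)$ and $C(r)$, we may choose coordinates so that $n=(1,0,0,0)$ and $r=(-1,1,0,0)$. One sees that the facets met by neither mark are the facet $n$ and the four facets $m$ with $m\cdot n=-\frac12$ and $m\cdot r=0$.

\subsection{The contradiction}
Let $P$ have the mark $T(n)$, and let its neighbour $P'=\sigma_nP$ have the marks $T(n')$ and $C(r')$.

\begin{lemma}\label{base}
We have $n\cdot n'=-\frac12$ and $n\cdot r'=0$.
\end{lemma}

\begin{proof}
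The facet $n$ is met by no mark of $P$, and hence by no mark of $P'$. So we need only exclude $n'=n$.

Suppose that $n'=n$, and let $m\cdot n=\frac12$. Then both $\sigma_mP$ and its neighbour across $n$ have the mark $T(n_1)$, where $n_1=m-n$. Let $C(r_1)$ be the other mark of $\sigma_mP$. If $m\cdot r_1=0$, then $n\cdot r_1=1$, and that neighbour also has the mark $T(r_1-n)$. This differs from $T(n_1)$, since $(r_1-n)\cdot n=0$ while $n_1\cdot n=-\frac12$. Hence $m\cdot r_1\neq0$.

In $W$, the eight facets of $P$ with $m\cdot n=\frac12$ are glued bijectively to the eight facets of the other cell with $m\cdot n_1=\frac12$. But four of the latter satisfy $m\cdot r_1=0$, which is a contradiction.
\end{proof}

We finish by producing torsion in $\Gamma$. Suppose that $g\in\Pi$ is such that $gP$ has the mark $T(n)$ and the colour of $P$. Then $\Gamma$ contains an element $\gamma=gh$ with $h\in\Aut(D_4)$ and $hn=n$. As $\gamma\sigma_n=g\sigma_nh$, the map $h$ carries the marks of $P'$ to those of $g\sigma_nP$.

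\smallskip\noindent\emph{Case 1: $P$ and $P'$ have different colours.} Put $m=n+n'\in\cF$, so that $m\cdot n=m\cdot n'=\frac12$. Put $g=\sigma_n\sigma_m$. By (\ref{rules}) and Lemma \ref{colour}, $gP$ has the mark $T(n)$ and the colour of $P$. The cell $g\sigma_nP=\sigma_mP$ has the mark $T(n')$. So $h$ fixes $n$, $n'$ and $m$, and therefore commutes with $g$. Thus $\gamma\neq1$ has finite order.

\smallskip\noindent\emph{Case 2: $P$ and $P'$ have the same colour.} Put $m_1=-n'$ and $m_2=n+n'+r'$. By Lemma \ref{base} and $n'\cdot r'=-1$, these are the two elements $m\in\cF$ with $m\cdot n=\frac12$ and $m\cdot r'=1$. Also $m_1\cdot m_2=\frac12$ and $m_1+m_2=n+r'$. Crossing $m_1$ and then $m_2$, starting from $P'$ and from $P$ respectively, (\ref{rules}) gives
\[
C(r')\mapsto T(m_2-n)\mapsto T(n),\qquad\qquad T(n)\mapsto T(m_1-n)\mapsto C(r').
\]
Put $g=\sigma_n\sigma_{m_1}\sigma_{m_2}$, a product of three commuting reflections. The cell $gP$ has the mark $T(n)$. It is reached from $P'$ by two changes of colour, so it has the colour of $P$. The cell $g\sigma_nP$ has the mark $C(r')$. So $h$ fixes $n$ and $r'$, permutes $\{m_1,m_2\}$, and commutes with $g$. Again $\gamma\neq1$ has finite order.

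\smallskip
Since $\Gamma$ is torsion-free, this completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{example}}\label{proofexample}

We find a torsion-free subgroup of a Coxeter group by reducing modulo a prime, as in \cite{EM}. We then close up the geodesic boundary with a free involution, as in \cite{RS}. Truncated Coxeter simplices were studied by Schlettwein \cite{Sc}, and we make no claim that the polytope below is new.

\subsection{A truncated simplex}
Let $e_1,\dots,e_5$ be a basis of $\R^5$ with Gram matrix
\[
\begin{pmatrix}
2&0&0&-\sqrt2&-1\\
0&2&0&-1&-\sqrt2\\
0&0&2&-1&-1\\
-\sqrt2&-1&-1&2&0\\
-1&-\sqrt2&-1&0&2
\end{pmatrix}.
\]
The vectors
\[
f_4=e_4+\tfrac12(\sqrt2e_1+e_2+e_3),\qquad f_5=e_5+\tfrac12(e_1+\sqrt2e_2+e_3)
\]
are isotropic and orthogonal to $e_1,e_2,e_3$, and $B(f_4,f_5)=-(1+2\sqrt2)/2$. So the signature is $(4,1)$.

Let $\Sigma$ be the Coxeter group generated by the reflections in the $e_i$. For $J\subset\{1,\dots,5\}$, let $\Sigma_J$ be the corresponding standard subgroup. The ten subgroups with $|J|=3$ are finite:
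\[
B_3:\ 124,\ 125,\ 134,\ 235,\ 145,\ 245;\qquad A_3:\ 135,\ 234,\ 345;\qquad A_1^3:\ 123 .
\]
Omitting $e_4$ or $e_5$ gives the affine diagram $\widetilde B_3$. Omitting $e_1$ or $e_2$ gives a $4$-cycle with labels $3,3,3,4$, and omitting $e_3$ gives a $4$-cycle with labels $3,4,3,4$. These cycles are the diagrams of compact hyperbolic tetrahedra. Summing $(-1)^{|J|}/|\Sigma_J|$ over the finite standard subgroups gives
\[
\chi(\Sigma)=1-\frac52+\Big(\frac44+\frac46+\frac28\Big)-\Big(\frac6{48}+\frac3{24}+\frac18\Big)=\frac1{24}.
\]

The simplex with normals $e_i$ thus has two ideal vertices and three hyperideal vertices, and all its edges meet $\H^4$. Truncate the hyperideal vertices by their polar hyperplanes $H_1,H_2,H_3$. We obtain a non-compact Coxeter polytope $P$ of finite volume (see \cite{Vi}). Its three new facets are disjoint compact tetrahedra, orthogonal to their neighbours. Hence $X=\Sigma P$ is convex, and its boundary is the disjoint union of the $\Sigma$-translates of the $H_i$. The stabilizer of $H_i$ in $\Sigma$ is the standard subgroup omitting $i$.

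The permutation $\tau=(e_1\,e_2)(e_4\,e_5)$ is an orientation-preserving symmetry of $P$ which exchanges $H_1$ and $H_2$. Put $\widehat\Sigma=\Sigma\rtimes\langle\tau\rangle$.

\subsection{Reduction modulo 7}
The group $\widehat\Sigma$ preserves $\bigoplus\Z[\sqrt2]e_i$. Reduce modulo the prime $(1+2\sqrt2)$, whose residue field is $\F_7$. The vectors $f_4,f_5$ span the radical of the reduced form, and the quotient has orthogonal basis $e_1,e_2,e_3$. This gives a homomorphism $\rho:\widehat\Sigma\to\Or_3(\F_7)$.

The generating reflections map to reflections in vectors of norm $2$, and $\tau$ maps to the reflection in $e_1-e_2$, of norm $4$. These norms are squares in $\F_7$, and so is the determinant $8$ of the quotient. So $\rho$ takes values in
\[
G=\Omega_3(\F_7)\times\{\pm1\}\cong\mathrm{PSL}_2(\F_7)\times\Z/2,\qquad |G|=336=48\cdot7 .
\]

\begin{lemma}\label{inject}
The map $\rho$ is injective on every finite subgroup of $\widehat\Sigma$, and such a subgroup has order dividing $48$.
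\end{lemma}

\begin{proof}
A finite subgroup fixes a point of $X$, which after conjugation lies in $P$. So it is contained in some $\Sigma_J$ with $|J|=3$, or in $\Sigma_J\rtimes\langle\tau\rangle$ with $J=123$ or $345$. Each of these groups has order dividing $48$ and acts faithfully on $\bigoplus_{j\in J}\Z[\sqrt2]e_j$. This module has determinant $2$, $4$ or $8$, so its reduction maps isomorphically to our three-dimensional quotient. Finally, reduction modulo an unramified odd prime is injective on finite groups.
\end{proof}

Let $S<G$ be a subgroup of order $7$. Put $\Gamma_1=\rho^{-1}(S)$ and $\Gamma_0=\Gamma_1\cap\Sigma$. By Lemma \ref{inject}, $\Gamma_1$ is torsion-free, and every standard subgroup of type $B_3$ acts simply transitively on $G/S$. Hence
\[
[\widehat\Sigma:\Gamma_1]=[\Sigma:\Gamma_0]=48,\qquad[\Gamma_1:\Gamma_0]=2 .
\]
For $g\in\Sigma$ we have $\det g=\det\rho(g)$, while for $g\in\Sigma\tau$ we have $\det g=-\det\rho(g)$. Since $\det=1$ on $S$, the elements of $\Gamma_0$ preserve orientation and those of $\Gamma_1\setminus\Gamma_0$ reverse it.

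\subsection{The manifold}
It follows that $N=X/\Gamma_0$ is an orientable cusped hyperbolic $4$-manifold with closed totally geodesic boundary, and $\chi(N)=48/24=2$. The group $\Gamma_1/\Gamma_0$ gives a fixed-point-free, orientation-reversing isometric involution $\psi$ of $N$.

The stabilizer of each $H_i$ contains a standard subgroup of type $B_3$, so it is transitive on $\Sigma/\Gamma_0$. Thus $\partial N$ has exactly three components $M_1,M_2,M_3$, each made of $48$ tetrahedra. The involution $\psi$ exchanges $M_1$ and $M_2$, and preserves $M_3$.

Let $W$ be obtained from $N$ by identifying $x$ with $\psi(x)$ for all $x\in\partial N$. As $\psi$ is free and reverses the orientation of $\partial N$, the result is a complete orientable cusped hyperbolic $4$-manifold, with $\chi(W)=2$. The image of $M_1$ is a closed embedded orientable totally geodesic hypersurface, and it is two-sided. Its tetrahedra have volume $0.085770\ldots$ \cite{JKRT}, so its volume is $4.116\ldots$. By Theorem \ref{main}, $W$ is not arithmetic.\qed

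\begin{rem}
Non-arithmeticity can also be seen directly. Inverting the Gram matrix gives $\cosh^2\mathrm{dist}(H_1,H_3)=(11+8\sqrt2)/7$. In a cusped arithmetic manifold, lifts of closed totally geodesic hypersurfaces have rational normals, so this number would be rational.
\end{rem}

By Theorem \ref{example}, the minimal Euler characteristic asked for in \cite[Question 7.5]{CR1} is $1$ or $2$. By Theorem \ref{main}, it is attained only by non-arithmetic manifolds. Two questions remain.

\begin{quest}
Can a non-arithmetic orientable cusped hyperbolic $4$-manifold with $\chi=1$ contain a closed embedded orientable totally geodesic $3$-manifold?
\end{quest}

\begin{quest}
What is the least Euler characteristic of a cusped arithmetic hyperbolic $4$-manifold containing a two-sided closed embedded totally geodesic $3$-manifold?
\end{quest}

\section{The symbols with one negative prime}\label{tablesec}

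The table records the cases used in \S\ref{proofmain}. The fifth column is the largest integer $\Delta$ with $2\Delta^3\leq c^2d^4$. The last column lists the values in (\ref{small}) that satisfy this bound and Lemma \ref{disc}(b).

\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|l|r|r|r|r|c|}
\hline
Symbol&$d$&$c$&$\nu$&Bound on $\Delta$&Remaining $\Delta$\\ \hline
$2^-$&2&40&3840&23&none\\
$4^-$&4&24&2304&41&28\\
$2^-3^+$&6&16&768&54&none\\
$2^-9^+$&18&4&192&94&60\\ \hline
$3^-$&3&30&1440&33&none\\
$9^-$&9&12&576&77&72\\
$3^-2^+$&6&18&576&59&none\\
$3^-4^+$&12&6&192&72&72\\ \hline
$5^-$&5&20&480&50&none\\
$5^-2^+$&10&12&192&89&none\\
$5^-4^+$&20&4&64&108&100\\
$5^-3^+$&15&8&96&117&none\\
$5^-9^+$&45&2&24&201&none\\ \hline
$7^-$&7&15&240&64&none\\
$7^-2^+$&14&9&96&115&none\\
$7^-4^+$&28&3&32&140&none\\
$7^-3^+$&21&6&48&151&147\\ \hline
\end{tabular}
\end{center}

\end{document}
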